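\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\def\D{{\mathbb D}} \def\T{{\mathbb T}}
\def\g{\gamma} \def\f{\phi} \def\la{\lambda} \def\z{\zeta}
\def\ch{{\mathcal H}} \def\cs{{\mathcal S}}
\def\ol{\overline} \def\pd{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}[prop]{\sc Lemma}
\newtheorem{thm}[prop]{\sc Theorem}
\newtheorem*{thmA}{\sc Theorem A}

\begin{document}
\title[Normal weighted composition operators]{Normal weighted composition operators on weighted Hardy spaces of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E22, 47B33, 47B15}
\keywords{Reproducing kernel, weighted Hardy space, weighted composition operator, normal operator, Schwarzian derivative.}

\begin{abstract}
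We determine all normal weighted composition operators on a class of weighted Hardy spaces that contains the Hardy space, the radially weighted Bergman spaces and the whole scale of Dirichlet-type spaces. Only the boundedness of the operator is assumed about the symbols. The dichotomy found by Mart\'{\i}n, Mas and Vukoti\'c for co-isometries persists: non-trivial normal operators exist only for the kernels $(1-\ol wz)^{-\g}$, and on those spaces they form three explicit families with linear fractional symbols. In particular, this completes the description on $H^2$ begun by Bourdon and Narayan.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Weighted composition operators}
Let $\f$ be an analytic self-map of the unit disk $\D$ and let $F$ be analytic in $\D$. The \textit{weighted composition operator} (WCO) with these symbols is $W_{F,\f}f=F\cdot(f\circ\f)$. Its adjoint on a Hilbert space of analytic functions sends reproducing kernels to multiples of reproducing kernels. For this reason a condition on the operator can restrict both the symbols and the space.

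\subsection{Co-isometric and normal operators}
Mart\'{\i}n, Mas and Vukoti\'c \cite{MMV} classified the co-isometric WCOs ($WW^*=I$) on weighted Hardy spaces. All of them are unitary, and non-trivial ones exist only on the spaces $\ch_\g$ with kernel $(1-\ol wz)^{-\g}$. At the end of their paper they raise the problem of describing the \textit{normal} WCOs ($WW^*=W^*W$), and note that it was unsolved even on $H^2$ when $\f$ has no fixed point in $\D$. The difficulty is that $WW^*=I$ is a functional equation for the kernel, whereas no comparable formula is available for $W^*W$.

\subsection{Some recent results}
The theorem of \cite{MMV} was extended to the unit ball by Hartz and Tornes \cite{HT} and, under some assumptions, to the polydisk by Dahlin and Nyberg \cite{DN}. Masuda \cite{Ma} studied unitary and invertible WCOs between two weighted Hardy spaces. These papers do not address normality.

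The work closest to ours is that of Bourdon and Narayan \cite{BN}. They found the normal WCOs on $H^2$ for which $\f$ fixes a point of $\D$. For maps without such a point, they decided normality when $\f$ is linear fractional and $F$ is a prescribed kernel function. Le \cite{L} studied the same questions on the spaces $\ch_\g$ of the ball. Further partial results appear in \cite{CJK,FS,FST,LNNSW}, and in work of Zorboska on general kernels discussed in \cite{MMV}. Hermitian WCOs, and the spaces that support them, are treated in \cite{BS,CGK}. As far as we know, it has remained open, even on $H^2$, whether the symbol $\f$ of a normal WCO has to be linear fractional.

\subsection{Statement of our main result}
We solve the problem on the weighted Hardy spaces that we call \textit{regular} (Subsection~\ref{ss-gen}). They include all the spaces $\ch_\g$, all radially weighted Bergman spaces, and the spaces with $\|z^n\|^2=(n+1)^s$ for every real $s$. By Theorem~\ref{main}, a non-zero bounded WCO with non-constant $\f$ is normal on a regular space precisely in the following cases:
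\begin{itemize}
\item the space is $\ch_\g$, $F$ is a constant multiple of $(\f')^{\g/2}$, and $\f$ is an automorphism, or is conjugate by an automorphism to a map $z\mapsto\la z$, or is a parabolic linear fractional map;
\item the space is not of the form $\ch_\g$, $F$ is constant and $\f(z)=\la z$.
\end{itemize}
Thus ``co-isometric'' can be replaced by ``normal'' in the dichotomy of \cite{MMV}, with the same exceptional spaces and the same formula for $F$.

The main case is that of a non-automorphism $\f$ without fixed points in $\D$. We show that the images of its iterates shrink to a point, but no faster than their hyperbolic derivatives (Proposition~\ref{iter}). A uniformization argument then forces the Schwarzian derivative of $\f$ to vanish (Theorem~\ref{lft}). Finally, the kernel is identified by means of an entire function without zeros (Theorem~\ref{parab}).

\subsection{Some remarks}
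The result of \cite{MMV} holds without regularity, and we use it rather than reprove it. We can also dispense with regularity when $\f$ has a fixed point in $\D$, but we have not removed it in general.

Part (a) of Proposition~\ref{basic}, the reduction of a fixed point to the origin, and the normality of the listed operators follow \cite{BN,L}. The curvature of a kernel, used in Theorem~\ref{fixed}, is a tool due to Calabi and to Cowen and Douglas. The description of spectral subspaces by the growth of orbits, used in Theorem~\ref{aut}, is familiar from proofs of Fuglede's theorem.

\section{A review of weighted Hardy spaces}

\subsection{The spaces $\ch_\g$}\label{ss-gamma}
For $\g>0$, the space $\ch_\g$ has kernel
$$
(1-\ol wz)^{-\g}=\sum_{n\ge0}\frac{(\g)_n}{n!}(\ol wz)^n,\qquad (\g)_n=\g(\g+1)\cdots(\g+n-1).
$$
For a non-constant linear fractional self-map $\f$ of $\D$, put $V_\f=W_{(\f')^{\g/2},\f}$, with any choice of branch. This operator is bounded on $\ch_\g$, and it is unitary if $\f$ is an automorphism \cite[Section~2 and Proposition~3.1]{L}. By the chain rule, $V_\f V_\chi$ is a constant multiple of $V_{\chi\circ\f}$. We write $\alpha_a(z)=(a-z)/(1-\ol az)$ for $a\in\D$.

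The map $T(z)=(1+z)/(1-z)$ takes $\D$ onto $\Pi=\{\re Z>0\}$. A \textit{parabolic non-automorphism} is a map that, after conjugation by a rotation, has the form
\begin{equation}\label{par}
\f=T^{-1}\circ(T+b),\qquad \re b>0.
\end{equation}
A comparison of kernels shows that $g\mapsto (T')^{\g/2}(g\circ T)$ is a unitary map onto $\ch_\g$ from the space on $\Pi$ with kernel $Q_Z(X)=(X+\ol Z)^{-\g}$. For $\f$ as in \eqref{par}, it turns a bounded operator $W_{F,\f}$ into $Wg(Z)=\Psi(Z)g(Z+b)$, where $\Psi\circ T$ is a non-zero constant multiple of $F/(\f')^{\g/2}$. In this model
\begin{equation}\label{half}
W^*Q_Z=\ol{\Psi(Z)}\,Q_{Z+b},\qquad WQ_Z=\Psi\,Q_{Z+\ol b}.
\end{equation}

\subsection{General and regular weighted Hardy spaces}\label{ss-gen}
Let $k(t)=\sum_{n\ge0}\g(n)t^n$ converge in $\D$, with $\g(0)=1$ and all $\g(n)>0$. The \textit{weighted Hardy space} $\ch$ determined by $k$ has norm and reproducing kernel
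$$
\Big\|\sum_{n\ge0} a_nz^n\Big\|^2=\sum_{n\ge0}\frac{|a_n|^2}{\g(n)},\qquad K_w(z)=k(\ol wz).
$$
These are exactly the spaces of \cite{MMV}. Rotations induce unitary composition operators on them.

\begin{thmA}[{\cite[Theorem~2]{MMV}}]
A bounded WCO on a weighted Hardy space $\ch$ is co-isometric if and only if it is unitary. If $\ch=\ch_\g$, this happens exactly when $\f$ is an automorphism and $F=c(\f')^{\g/2}$ with $|c|=1$. For any other $\ch$, it happens exactly when $\f$ is a rotation and $F$ is a unimodular constant.
\end{thmA}

A positive sequence $(c_n)$ is \textit{almost increasing} if there is a constant $C$ with $c_n\le Cc_m$ whenever $n\le m$. We call $\ch$ \textit{regular} if one of the following conditions holds:
\begin{itemize}
\item[(\textbf{R1})] $(n+1)\g(n)$ is almost increasing;
\item[(\textbf{R2})] $(n+1)^N\g(n)$ is almost increasing for some $N$, $\sum\g(n)<\infty$, and $k$ has no zeros on the unit circle $\T$.
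\end{itemize}
Condition (\textbf{R1}) holds for every $\ch_\g$, because $(\g)_n/n!\asymp(n+1)^{\g-1}$. It holds for every radially weighted Bergman space, because there $\g(n)$ increases. The weights $\g(n)=(n+1)^{-s}$ satisfy (\textbf{R1}) if $s\le1$, which includes the Dirichlet space, and (\textbf{R2}) if $s>1$. To see the latter, note that
$$
(1-t)k(t)=1-\sum_{n\ge1}\big(\g(n-1)-\g(n)\big)t^n
$$
vanishes on $\T$ only at $t=1$, since the coefficients in the sum are positive and add up to one.

\subsection{Consequences of regularity}
From now on, $C$ denotes a positive constant that may change from line to line.

\begin{prop}\label{reg}
Let $\ch$ be regular.
\begin{itemize}
\item[(a)] $\g(m)^{1/m}\to1$, and $\limsup_m\|\alpha_a^m\|^{1/m}\le1$ for each $a\in\D$.
\item[(b)] If $W_{F,\f}$ is bounded and $a=\f(0)$, then $\limsup_m\|F\cdot(\f-a)^m\|^{1/m}\le\diam\f(\D)$.
\item[(c)] Under {\rm(\textbf{R1})}, every automorphism $\chi$ of $\D$ satisfies
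$$
\|\chi f\|^2\le C\Big(1+\log\frac1{1-|\chi(0)|^2}\Big)\|f\|^2,\qquad f\in\ch,
$$
with $C$ independent of $\chi$.
\end{itemize}
\end{prop}

\begin{proof}
Fix an integer $M\ge1$ such that $(n+1)^{2M}\g(n)$ is almost increasing.

(a) We have $1/\g(n)\le C(n+1)^{2M}$, and $k$ converges in $\D$. This gives the first claim. It also gives $\|f\|\le C\max_{j\le M}\|f^{(j)}\|_\infty$, and hence $\|\alpha_a^m\|=O(m^M)$.

For the other two parts we need an observation. Consider norms $\|f\|_0^2=\sum c_n|a_n|^2$ and $\|f\|_1^2=\sum w_nc_n|a_n|^2$, where $1/w_n$ is almost increasing. Then \textit{the multiplier norm for $\|\cdot\|_1$ is at most $C$ times that for $\|\cdot\|_0$}. Indeed, on replacing $w_n$ by the comparable number $\min_{j\le n}w_j$, we may assume that $(w_n)$ decreases. If $P_jf$ is the Taylor polynomial of order $j$, then
$$
\|P_Jf\|_1^2=\sum_{j<J}(w_j-w_{j+1})\|P_jf\|_0^2+w_J\|P_Jf\|_0^2 .
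$$
Since $P_j(qf)=P_j(qP_jf)$, we have $\|P_j(qf)\|_0\le\|qP_jf\|_0$. Inserting this and letting $J\to\infty$ proves the observation.

(b) Let $\ch'$ be the space with weights $\g(n+M)\big((n+M)!/n!\big)^2$ in place of $\g(n)$. Then $f^{(M)}\in\ch'$ for $f\in\ch$, and $\|f^{(M)}\|_{\ch'}=\|f\|$ if $f$ vanishes to order at least $M$ at $0$. The weights of $\ch'$ are almost increasing. Comparison with $H^2$ therefore gives $\|qg\|_{\ch'}\le C\|q\|_\infty\|g\|_{\ch'}$ for $q\in H^\infty$.

The functions $f_m=F\cdot(\f-a)^m=W_{F,\f}(z-a)^m$ belong to $\ch$. By the product and chain rules, there are analytic functions $A_0,\dots,A_M$, independent of $m$, such that
$$
f_m^{(M)}=\sum_{j\le\min(m,M)}\binom mj(\f-a)^{m-j}A_j .
$$
Taking $m=0,1,\dots,M$ in turn shows that every $A_j$ lies in $\ch'$. For $m\ge M$ it follows that $\|f_m\|=\|f_m^{(M)}\|_{\ch'}\le Cm^M\|\f-a\|_\infty^{m-M}$.

(c) By the observation it suffices to treat the Dirichlet norm
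$$
\|f\|^2=\sum(n+1)|a_n|^2=\|f\|_{H^2}^2+\int_\D|f'|^2dA,
$$
where $dA$ is normalized area measure. As $|\chi|<1$, only the term containing $\chi'f$ needs an estimate. With $w=\chi^{-1}(0)$,
$$
\int_\D|\chi'f|^2dA=\int_\D|f\circ\chi^{-1}|^2dA\le|f(w)|^2+\int_\D|f'|^2dA .
$$
Finally, $|f(w)|^2\le\|f\|^2\sum|w|^{2n}/(n+1)$ and $|w|=|\chi(0)|$.
\end{proof}

\section{Characterization of normal WCOs}

\subsection{Statement of the main theorem}
If $\f\equiv a$, then $W_{F,\f}f=\langle f,K_a\rangle F$, which is normal exactly when $F$ is a multiple of $K_a$. We leave this case aside.

\begin{thm}\label{main}
Let $W=W_{F,\f}$ be bounded on a weighted Hardy space $\ch$, with $F\not\equiv0$ and $\f$ non-constant. Assume at least one of the following:
\begin{itemize}
\item[(\textbf{H1})] $\ch$ is regular;
\item[(\textbf{H2})] $\f$ has a fixed point in $\D$ and $k$ has radius of convergence one;
\item[(\textbf{H3})] $W$ is a constant multiple of a co-isometry.
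\end{itemize}
Then the normality of $W$ is equivalent to the following.
\begin{itemize}
\item[(a)] When $\ch=\ch_\g$ for some $\g>0$: $F=c(\f')^{\g/2}$ for a constant $c$, and
\begin{itemize}
\item[(i)] $\f$ is an automorphism of $\D$, or
\item[(ii)] $\f=\alpha_a\circ(\la\alpha_a)$ with $a\in\D$ and $0<|\la|<1$, or
\item[(iii)] $\f$ is a parabolic non-automorphism.
\end{itemize}
\item[(b)] For every other $\ch$: $F$ is constant and $\f(z)=\la z$ with $0<|\la|\le1$.
\end{itemize}
\end{thm}

Under (\textbf{H3}) this is Theorem~A. The sufficiency of the conditions is quickly checked. The operators in (b) are diagonal, and those in (i) are multiples of unitaries. In (ii), $W$ is a multiple of $V_{\alpha_a}V_{\la z}V_{\alpha_a}^{-1}$. In (iii), $\Psi$ is constant in \eqref{half}, so $W$ and $W^*$ commute on all kernels.

It remains to prove necessity. \textit{Throughout the rest of this section, $W=W_{F,\f}$ is bounded and normal, $F\not\equiv0$, and $\f$ is non-constant.}

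\subsection{Basic information on the symbols}
Write $\f_n$ for the $n$-th iterate of $\f$ and $F_n=\prod_{j=0}^{n-1}F\circ\f_j$. Then $W^n=W_{F_n,\f_n}$ and
\begin{equation}\label{adj}
W^{*n}K_z=\ol{F_n(z)}\,K_{\f_n(z)} .
\end{equation}
Put $G_n=\f_n(\D)$ and $G_n^\#=\{\ol w: w\in G_n\}$.

\begin{prop}\label{basic}
{\rm(a)} $W$ and $W^*$ are injective and have dense range, $F$ has no zeros in $\D$, and $\f$ is univalent.

{\rm(b)} For each $n\ge1$ there is an analytic map $y\mapsto L_y$ from $G_n^\#$ into $\ch$ whose values span a dense subspace and satisfy
\begin{equation}\label{L}
F_n(z)\,L_y(\f_n(z))=k(yz),\qquad y\in G_n^\#,\ z\in\D .
\end{equation}
\end{prop}

\begin{proof}
(a) $W$ is injective by the identity theorem, and $\ker W^*=\ker W$ by normality. Kernels at distinct points are linearly independent, so the assertions about $F$ and $\f$ follow from \eqref{adj}.

(b) Apply the function $\ol\la/\la$ to $W$. Since $\ker W=\{0\}$, this gives a unitary $Y$ that commutes with $W$ and satisfies $W^*=WY$. For $y=\ol{\f_n(x)}$ with $x\in\D$, define $L_y=Y^nK_x/\ol{F_n(x)}$. This depends analytically on $y$, and its values span a dense subspace because $Y$ is unitary. By \eqref{adj}, $W^nL_y=K_{\ol y}$, which is \eqref{L}.
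\end{proof}

Let $E$ be the spectral measure of $W$, and for $\rho>0$ put $E_\rho=E(\{|\la|\le\rho\})$. By the spectral theorem,
\begin{align}
E_\rho f=f&\iff\limsup_n\|W^nf\|^{1/n}\le\rho,\label{low}\\
E(\{|\la|\ge\rho\})f=f&\iff f=W^ng_n\text{ for all }n,\text{ with }\limsup_n\|g_n\|^{1/n}\le1/\rho .\label{high}
\end{align}
Both statements remain true with $W^*$ in place of $W$.

\subsection{Symbols with a fixed point in the disk}

\begin{thm}\label{fixed}
Under {\rm(\textbf{H2})}, the symbols are as described in Theorem~\ref{main}.
\end{thm}

\begin{proof}
Let $\f(a)=a$ and $\la=\f'(a)\neq0$. The functions in $\ch$ that vanish to order at least $j$ at $a$ form a $W$-invariant subspace $\mathcal N_j$ of codimension $j$. A finite-dimensional invariant subspace of a normal operator is reducing, so $\mathcal N_j$ reduces $W$. Choose unit vectors $f_j\in\mathcal N_j\ominus\mathcal N_{j+1}$. They form an orthonormal basis of eigenvectors, and the leading Taylor coefficients at $a$ show that $Wf_j=F(a)\la^jf_j$.

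If $|\la|=1$, then $W$ is a multiple of a unitary and Theorem~A applies. If $a=0$, then $f_j$ is a multiple of $z^j$, and the cases $j=0,1$ show that $F$ is constant and $\f(z)=\la z$.

Suppose now that $|\la|<1$ and $a\ne0$. Near $a$, the function $\sigma=f_1/f_0$ is a local coordinate with $\sigma(a)=0$ and $\sigma\circ\f=\la\sigma$. Each quotient $f_j/(f_0\sigma^j)$ is analytic near $a$ and invariant under $\f$, so it is a constant $c_j$. Therefore
\begin{equation}\label{radial}
K_z(z)=|f_0(z)|^2\sum_{j\ge0}|c_j|^2|\sigma(z)|^{2j}\qquad\text{for $z$ near }a .
\end{equation}
Put $\varrho=\pd\ol\pd\log K_z(z)>0$ and $\kappa=\varrho^{-1}\pd\ol\pd\log\varrho$. The function $\kappa$ is unaffected by adding a harmonic function to $\log K_z(z)$, and it is invariant under analytic changes of coordinate. By \eqref{radial}, it is constant on each small curve $|\sigma|=\varepsilon$ around $a$. But $\kappa$ is also a real-analytic function of $t=|z|^2\in[0,1)$, and $t$ is not constant on such a curve. Hence $\kappa$ is constant.

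In terms of $t$ we have $\varrho=(tk'/k)'$ and $(t\varrho'/\varrho)'=\kappa\varrho$. Integrating twice from $t=0$ gives
$$
(tk'/k)'=\g(1)k^{\kappa},\qquad k(0)=1 .
$$
This equation determines the Taylor coefficients of $\log k$ recursively. Its solution is $e^{\g(1)t}$ if $\kappa=0$, and $(1-\beta t)^{-2/\kappa}$ with $\beta=\kappa\g(1)/2$ otherwise. Since $k$ has positive coefficients and radius of convergence one, $\kappa>0$ and $\beta=1$. Thus $\ch=\ch_\g$ with $\g=2/\kappa$.

Now $V_{\alpha_a}^{-1}WV_{\alpha_a}$ is a normal WCO whose composition symbol $\alpha_a\circ\f\circ\alpha_a$ fixes the origin. By the case $a=0$ it is a multiple of $V_{\la z}$, which gives (ii).
\end{proof}

\subsection{Automorphisms}

\begin{thm}\label{aut}
If $\ch$ is regular and $\f$ is an automorphism without fixed points in $\D$, then $W$ is a constant multiple of a unitary operator.
\end{thm}

\begin{proof}
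The iterates $\f_n$ are now defined for all integers $n$.

Assume (\textbf{R1}). The hyperbolic distance from $0$ to $\f_n(0)$ is $O(|n|)$. By Proposition~\ref{reg}(c), the multiplier norm of $\f_n$ is $O(|n|^{1/2})$ as $|n|\to\infty$. For $f,g\in\ch$ and $n\ge1$,
$$
W^n(zf)=\f_n\,W^nf,\qquad z\,W^ng=W^n(\f_{-n}\,g).
$$
By \eqref{low} and \eqref{high}, multiplication by $z$ leaves invariant the ranges of $E_\rho$ and of $E(\{|\la|\ge\rho'\})$, for all $\rho,\rho'>0$. Letting $\rho'\downarrow\rho$, we see that it commutes with $E_\rho$. So does its adjoint, whose kernel consists of the constants. Hence $E_\rho1$ is $0$ or $1$. Since the polynomials are dense, $E_\rho$ is $0$ or $I$. This holds for every $\rho$, so $E$ is carried by one circle centered at the origin.

Assume (\textbf{R2}). Then $z\mapsto K_z$ extends to a norm-continuous map on $\ol\D$. Consequently $F=W1$ is continuous on $\ol\D$, and \eqref{adj} holds there. The iterates $\f_{\pm n}$ converge in $\D$, as $n\to\infty$, to fixed points $\tau_\pm\in\T$, which may coincide. The kernels $K_{\tau_\pm}$ are eigenvectors of $W^*$ with non-zero eigenvalues $\ol{F(\tau_\pm)}$. They are not orthogonal, because $k(\ol{\tau_+}\tau_-)\ne0$. By normality, $F(\tau_+)=F(\tau_-)$. Let $\rho=|F(\tau_+)|$.

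Fix $z\in\D$ and recall that $1\le\|K_w\|^2\le k(1)$ for all $w$. By \eqref{adj}, $\|W^{*n}K_z\|^{1/n}\to\rho$. Moreover $K_z=W^{*n}g_n$, where
$$
g_n=K_{\f_{-n}(z)}\Big/\prod_{j=1}^n\ol{F(\f_{-j}(z))},\qquad \|g_n\|^{1/n}\to1/\rho .
$$
By \eqref{low} and \eqref{high}, every $K_z$ lies in the range of $E(\{|\la|=\rho\})$. Thus $W/\rho$ is unitary.
\end{proof}

\subsection{Non-automorphisms: the size of the iterates}
Put
$$
d_n=\diam G_n,\qquad \delta_n=\frac{|\f_n'(0)|}{1-|\f_n(0)|^2}.
$$
We shall use a theorem of FitzGerald, Rodin and Warschawski \cite{FRW} (see also \cite{J}) in the following form: \textit{a continuum $\Lambda\subset\D\setminus\{0\}$ has harmonic measure at least $(\diam\Lambda)/(2\pi)$ at $0$, relative to the component of $\D\setminus\Lambda$ that contains $0$.}

\begin{prop}\label{iter}
Let $\ch$ be regular.
\begin{itemize}
\item[(a)] $\delta_n\le d_n$ for every $n\ge1$.
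\item[(b)] If $\f$ is not an automorphism, then $d_n\to0$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $a=\f_n(0)$ and $p_m=(z-a)^m$. The Taylor series of $W^n\alpha_a^m=F_n\cdot(\alpha_a\circ\f_n)^m$ begins with a term in $z^m$ whose coefficient has modulus $|F_n(0)|\delta_n^m$. Since $p_m$ is monic of degree $m$, and $W^n$ is normal,
$$
\frac{|F_n(0)|\,\delta_n^m}{\g(m)}=|\langle W^n\alpha_a^m,p_m\rangle|\le\|\alpha_a^m\|\,\|W^{*n}p_m\|=\|\alpha_a^m\|\,\|F_n\cdot(\f_n-a)^m\| .
$$
Take $m$-th roots, let $m\to\infty$, and apply parts (a) and (b) of Proposition~\ref{reg}.

(b) The sets $G_n$ decrease. Suppose that $d_n>d>0$ for all $n$. We shall show that $\f$ maps $\D$ onto itself.

Fix $r<1$. For each $n$, choose a compact arc $\Lambda\subset G_n$ of diameter at least $d$, and a number $R\in(\frac{1+r}2,1)$ with $\Lambda\subset R\D$. Let $|z|\le r$ and $z\notin\Lambda$. The map $\z\mapsto\alpha_{z/R}(\z/R)$ takes $R\D$ onto $\D$ and $z$ to $0$. It takes $\Lambda$ to an arc of diameter at least $(1-s^2)d/4$, where $s=2r/(1+r)$. Hence the harmonic measure of $\Lambda$ at $z$ in $R\D\setminus\Lambda$ is at least $\theta=(1-s^2)d/(8\pi)$, a number independent of $n$. Now fix $n$ with $n\theta\ge2$.

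Let $0<\rho<1$. By \eqref{adj}, the inequality $\|E_\rho W^{*n}\|\le\rho^n$, and the compactness of $\f_n^{-1}(\Lambda)$, we have $\|E_\rho K_\z\|\le C\rho^n$ for $\z\in\Lambda$. Also $\|E_\rho K_\z\|\le C$ for $|\z|\le R$. In both estimates $C$ is independent of $\rho$. The function $\z\mapsto\log\|E_\rho K_\z\|$ is subharmonic, so the two-constants theorem yields
$$
\|E_\rho K_z\|\le C\rho^2,\qquad |z|\le r,\quad 0<\rho<1 .
$$
It follows that $\int|\la|^{-2}\,d\langle E(\la)K_z,K_z\rangle$ is bounded for $|z|\le r$. As $r$ was arbitrary, $K_z=W^*g_z$ for all $z\in\D$, with $\|g_z\|$ locally bounded.

Since $\langle Wf,g_z\rangle=f(z)$ and $W$ has dense range, $\langle f,g_z\rangle$ is analytic in $z$ for every $f\in\ch$. Let $h_j(z)$ denote this function when $f$ is the monomial of degree $j$. By \eqref{adj}, $g_{\f(x)}=K_x/\ol{F(x)}$, and so $h_j(\f(x))=x^j/F(x)$. The meromorphic function $\chi=h_1/h_0$ therefore satisfies $\chi\circ\f=\mathrm{id}$. By the identity theorem, $h_j=h_0\chi^j$ throughout $\D$. Wherever $h_0(z)\ne0$, we get
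$$
|h_0(z)|^2\sum_{j\ge0}\g(j)|\chi(z)|^{2j}=\|g_z\|^2<\infty,
$$
whence $|\chi(z)|\le1$ by Proposition~\ref{reg}(a). Thus $\chi$ is a non-constant analytic self-map of $\D$. The identity $\f\circ\chi=\mathrm{id}$ holds in $G_1$, and hence in $\D$. So $\f$ is onto, contrary to the hypothesis.
\end{proof}

\subsection{Non-automorphisms: the symbol is linear fractional}
The next lemma converts the density statement in Proposition~\ref{basic} into a statement about univalent functions.

\begin{lem}\label{glue}
Let $u=(u_j)_{j\ge0}$ and $v=(v_j)_{j\ge0}$ be sequences in $\ch$, each spanning a dense subspace. Let $h$ map a neighborhood of $a\in\D$ conformally into $\D$, and suppose that the sequences $u(\z)$ and $v(h(\z))$ are proportional for all $\z$ near $a$. Then there are univalent meromorphic functions $p$ and $q$ in $\D$ such that $p=q\circ h$ near $a$.
\end{lem}

\begin{proof}
No non-zero bounded functional annihilates all the $u_j$. Hence $u(\z)$ and $u(\z')$ are linearly independent when $\z\ne\z'$, and so are $u(\z)$ and $u'(\z)$. The same is true of $v$. In particular, for each $\z\in\D$ there is at most one point $h(\z)\in\D$ with $v(h(\z))$ proportional to $u(\z)$. This extends the given map $h$ injectively. Let $\Omega$ be the open set of points near which this $h$ is defined and conformal. It contains $a$.

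We claim that the graph of $h|_\Omega$ is closed in $\D\times\D$. Let $\z_n\in\Omega$, with $\z_n\to\z\in\D$ and $h(\z_n)\to\z'\in\D$. Then $u(\z)$ and $v(\z')$ are proportional, so $h(\z)=\z'$, and we must show that $\z\in\Omega$. We may assume that $\z_n\ne\z$ for all $n$.

Choose $i$ with $u_i(\z)\ne0$, so that also $v_i(\z')\neq0$. Put $\tilde u_j=u_j/u_i$ and $\tilde v_j=v_j/v_i$. Some $\tilde v_l$ has non-zero derivative at $\z'$, so $\tilde h=\tilde v_l^{-1}\circ\tilde u_l$ is analytic in a small disk about $\z$. For large $n$ we have $\tilde h(\z_n)=h(\z_n)$. The identities $\tilde u_j=\tilde v_j\circ\tilde h$ thus hold at the points $\z_n$, and hence in the whole small disk. Some $\tilde u_j$ has non-zero derivative at $\z$, so $\tilde h'(\z)\ne0$. Therefore $\z\in\Omega$, as claimed.

Glue two copies of $\D$ by identifying $\z\in\Omega$ in the first with $h(\z)$ in the second. By the claim, the resulting space is Hausdorff. It is thus a connected Riemann surface in which both disks are embedded. By the uniformization theorem, its universal cover is a domain in the Riemann sphere. Lift the two embeddings to maps $p$ and $q$ with $p(a)=q(h(a))$. These lifts are injective and satisfy $p=q\circ h$ near $a$.
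\end{proof}

Write $\cs f$ for the Schwarzian derivative. Recall that $\cs(f\circ g)=(\cs f\circ g)(g')^2+\cs g$, and that $\cs f\equiv0$ only for linear fractional $f$. The Kraus--Nehari inequality states that $|\cs f(z)|\le6(1-|z|^2)^{-2}$ for every univalent meromorphic $f$ in $\D$; see \cite[Chapter~8]{D}.

\begin{thm}\label{lft}
Let $\ch$ be regular. If $\f$ is not an automorphism and has no fixed point in $\D$, then $\f$ is a parabolic non-automorphism.
\end{thm}

\begin{proof}
By the Denjoy--Wolff theorem and Proposition~\ref{iter}(b), the sets $G_n$ shrink to a point $\tau\in\T$. Let $n$ be so large that $d_n\le1/4$ and $|y|\ge1/2$ on $G_n$. Choose $y_1,y_2\in G_n^\#$ with $|y_1-y_2|\ge d_n/2$, and put $\mu=y_1/y_2$. Then
$$
d_n/2\le|\mu-1|\le2d_n\le1/2 .
$$

Let $u_j$ and $v_j$ be the values of $(y\pd_y)^jL_y$ at $y_1$ and at $y_2$, respectively. If $f$ is orthogonal to all the $u_j$, then the analytic function $y\mapsto\langle L_y,f\rangle$ vanishes to infinite order at $y_1$. It then vanishes identically, so $f=0$. Thus the $u_j$ span a dense subspace, and so do the $v_j$. With $k_j=(t\pd_t)^jk$, formula \eqref{L} gives
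$$
F_n(z)\,u_j(\f_n(z))=k_j(y_1z)=F_n(\mu z)\,v_j(\f_n(\mu z)),\qquad |z|<2/3 .
$$
Apply Lemma~\ref{glue} to the map $h(\f_n(z))=\f_n(\mu z)$, defined near $\f_n(0)$. We obtain univalent meromorphic functions $p$ and $q$ in $\D$ with
\begin{equation}\label{pq}
p(\f_n(z))=q(\f_n(\mu z)),
\end{equation}
at first near $0$, and then for $|z|<2/3$ by the identity theorem.

The univalent function $\eta=\alpha_{\f_n(0)}\circ\f_n$ satisfies $\eta(0)=0$ and $|\eta'(0)|=\delta_n$. By the Schwarz lemma, Koebe's distortion theorem and Proposition~\ref{iter}(a),
$$
\frac{|\f_n'(z)|}{1-|\f_n(z)|^2}=\frac{|\eta'(z)|}{1-|\eta(z)|^2}\le C\delta_n\le Cd_n,\qquad|z|\le3/4,
$$
with an absolute constant $C$. Take Schwarzian derivatives in \eqref{pq} and apply the Kraus--Nehari inequality to $p$ and $q$. The result is
$$
|\cs\f_n(z)-\mu^2\,\cs\f_n(\mu z)|\le Cd_n^2,\qquad|z|\le1/2,
$$
again with an absolute constant. Write $\cs\f_n(z)=\sum_js_{n,j}z^j$. Cauchy's estimates give
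$$
|1-\mu^{j+2}|\,|s_{n,j}|\le C\,2^jd_n^2 .
$$
For fixed $j$ and large $n$ we have $|1-\mu^{j+2}|\ge|1-\mu|\ge d_n/2$. Therefore $s_{n,j}\to0$ as $n\to\infty$. The functions $\cs\f_n$ are locally uniformly bounded by the Kraus--Nehari inequality, so they tend to $0$ locally uniformly. Letting $n\to\infty$ in
$$
\cs\f=\cs\f_{n+1}-(\cs\f_n\circ\f)(\f')^2,
$$
we conclude that $\cs\f\equiv0$. Thus $\f$ is linear fractional.

After a rotation, $\tau=1$ and $T\circ\f\circ T^{-1}(Z)=AZ+b$ with $A\ge1$ and $\re b>0$. Then
$$
\delta_n=\frac{A^n}{A^n+(1+A+\dots+A^{n-1})\re b}.
$$
Since $\delta_n\to0$ by Proposition~\ref{iter}, we must have $A=1$.
\end{proof}

\subsection{Parabolic non-automorphisms: the space and the weight}

\begin{thm}\label{parab}
Suppose that $k$ has radius of convergence one and that $\f$ is a parabolic non-automorphism. Then $\ch=\ch_\g$ for some $\g>0$, and $F$ is a constant multiple of $(\f')^{\g/2}$.
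\end{thm}

\begin{proof}
We may assume \eqref{par}.

\textit{Step 1: a differential equation.} The map $\iota(x)=x/(x-1)$ takes $\{\re x<1/2\}$ onto $\D$, and $\f_n(\iota(x))=\iota(x-nb/2)$. Fix $n$ with $n\re b\ge6$. Then $G_n^\#$ is a disk that does not contain $0$, and
$$
B(y,x)=L_y\big(\iota(x-nb/2)\big)
$$
is analytic for $y\in G_n^\#$ and $|x|<3$. For small $x$, formula \eqref{L} says that $B=k(y\iota(x))/F_n(\iota(x))$. Since $x(1-x)\iota'(x)=\iota(x)$, it follows that
\begin{equation}\label{pde}
y\pd_yB=x(1-x)\pd_xB+v(x)B,
\end{equation}
where $v$ is analytic near $0$ and $v(0)=0$. The functions $L_y$ have no common zero. Solving \eqref{pde} for $v$ with a suitable $y$ therefore shows that $v$ extends analytically to $|x|<3$, and that \eqref{pde} holds there.

Put $\g=-v(1)$, which for now is a complex number. The function $(v(x)+\g x)/(x(1-x))$ is analytic in $|x|<3$. It equals $c'/c$ for a zero-free analytic function $c$ in that disk, which we normalize by $c(0)=F_n(0)$. The function $U(y,x)=c(x)B(y,x)=\sum_jU_j(y)x^j$ then satisfies $y\pd_yU=x(1-x)\pd_xU-\g xU$. In terms of coefficients, with $U_{-1}=0$,
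\begin{equation}\label{rec}
yU_j'=jU_j-(j-1+\g)U_{j-1}.
\end{equation}
The formula for $B$ near $x=0$ shows that $U_j$ is a polynomial of degree $j$ with leading coefficient $(-1)^j\g(j)$. In particular, $U_0=1$. By Cauchy's estimates, $|U_j(y)|\le C(2/5)^j$ locally uniformly in $G_n^\#$.

\textit{Step 2: if $\nu_j=O(2^j)$ and $\sum_j\nu_jU_j\equiv0$ in $G_n^\#$, then all $\nu_j$ vanish.} For $f\in\ch$, write $c(x)f(\iota(x-nb/2))=\sum_jb_j(f)x^j$. Cauchy's estimates on $|x|=5/2$ show that $f\mapsto\sum\nu_jb_j(f)$ is a bounded functional on $\ch$. It annihilates every $L_y$, so it is zero. By Runge's theorem, each monomial $x^j$ is a uniform limit on $|x|\le5/2$ of functions $c(x)f(\iota(x-nb/2))$ with $f$ a polynomial. Hence $\nu_j=0$.

\textit{Step 3: the space.} For a complex number $\xi$, consider the recurrence
\begin{equation}\label{nu}
(j+\g)\nu_{j+1}=(j-\xi)\nu_j,\qquad j\ge0 .
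\end{equation}
Every solution is $O(2^j)$. By \eqref{rec}, the sum $\Theta=\sum\nu_jU_j$ satisfies $y\Theta'=\xi\Theta$. It is therefore a multiple of $y^\xi$, defined with a fixed branch of the logarithm in $G_n^\#$. By Step 2, the solution space of \eqref{nu} has dimension at most one.

This rules out $\g=-l$ with $l\in\{0,1,2,\dots\}$. Indeed, for $\xi=0$ there would be two independent solutions: $(1,0,0,\dots)$, and the one with $\nu_0=\dots=\nu_l=0$ and $\nu_{l+1}=1$. We may thus take $\nu_j=(-\xi)_j/(\g)_j$ and write
\begin{equation}\label{Phi}
\sum_{j\ge0}\frac{(-\xi)_j}{(\g)_j}\,U_j(y)=\Phi(\xi)\,y^\xi .
\end{equation}
Since $1/|(\g)_j|\le C(5/4)^j/j!$, for fixed $y$ the series is dominated by
$$
C\sum_{j\ge0}\frac{(|\xi|)_j}{j!}\,2^{-j}=C\,2^{|\xi|}.
$$
So $\Phi$ is an entire function of exponential type. It has no zeros, by Step 2, and $\Phi(0)=1$. By Hadamard's factorization theorem, $\Phi(\xi)=e^{\beta\xi}$ for some $\beta$.

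When $\xi=m$ is a non-negative integer, the sum in \eqref{Phi} stops at $j=m$. Comparing the coefficients of $y^m$ gives
$$
\g(m)=e^{\beta m}\,\frac{(\g)_m}{m!}.
$$
The ratios $\g(m+1)/\g(m)=e^\beta(\g+m)/(m+1)$ are positive, so $e^\beta>0$ and $\g>0$. The radius of convergence of $k$ forces $e^\beta=1$. Hence $\ch=\ch_\g$.

\textit{Step 4: the weight.} We pass to the half-plane model \eqref{half}, in which $\|Q_Z\|=(2\re Z)^{-\g/2}$ and $\Psi$ has no zeros. We must show that $\Psi$ is constant. By the Cauchy--Schwarz inequality and normality,
\begin{equation}\label{cs}
|\Psi(Z+\ol b)|\,\|Q_{Z+\ol b}\|^2=|\langle WQ_Z,Q_{Z+\ol b}\rangle|\le\|WQ_Z\|\,\|Q_{Z+\ol b}\|=|\Psi(Z)|\,\|Q_{Z+\ol b}\|^2 .
\end{equation}
Thus the harmonic function $\omega(Z)=\log|\Psi(Z)/\Psi(Z+\ol b)|$ is non-negative in $\Pi$.

Next, let
$$
r(Z)=\frac{\|W^*Q_Z\|}{\|Q_Z\|}=|\Psi(Z)|\Big(\frac{\re Z}{\re(Z+b)}\Big)^{\g/2}.
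$$
Since $r\le\|W\|$, the function $|\Psi|$ is bounded by some constant $A$ in $\{\re Z>1\}$. Normality gives $\|W^*f\|^2\le\|W^{*2}f\|\,\|f\|$, and hence $r(Z)\le r(Z+b)$. Consequently $|\Psi(2+jb)|\ge r(2)>0$ for all $j\ge0$.

So $\log(A/|\Psi|)$ is a non-negative harmonic function in $\{\re Z>1\}$ that is bounded along the sequence $2+jb$. The hyperbolic distance in that half-plane between $2+jb$ and $2+j\ol b$ is bounded in $j$. By Harnack's inequality, $\inf_j|\Psi(2+j\ol b)|>0$. The telescoping series $\sum_j\omega(2+j\ol b)$ therefore converges.

On the other hand, Harnack's inequality in $\Pi$ gives $\omega(2)\le C(j+1)\,\omega(2+j\ol b)$. Hence $\omega(2)=0$, and equality holds in \eqref{cs} at $Z=2$. This means that $WQ_2=\Psi\,Q_{2+\ol b}$ is a multiple of $Q_{2+\ol b}$, so $\Psi$ is constant.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Cases (\textbf{H2}) and (\textbf{H3}) are covered by Theorem~\ref{fixed} and Theorem~A. Under (\textbf{H1}), the radius of convergence of $k$ is one by Proposition~\ref{reg}(a), so we may assume that $\f$ has no fixed point in $\D$. If $\f$ is an automorphism, Theorem~\ref{aut} and Theorem~A give case (i). Otherwise, Theorems~\ref{lft} and~\ref{parab} give case (iii). \qed

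\section{Final remarks}
Theorem~\ref{main} shows that, on a regular space, the adjoint of a normal WCO is again a WCO. It also shows that the only normal WCOs on the Dirichlet space, normed by $\|z^n\|^2=n+1$, are the operators $f\mapsto cf(\la z)$ and $f\mapsto cf(a)K_a$.

Apart from fixing the radius of convergence of $k$, regularity was used in two places: the inequality $\delta_n\le d_n$ of Proposition~\ref{iter}(a), and Theorem~\ref{aut}. A proof of these two facts for general weights would extend the classification to every weighted Hardy space with radius of convergence one. We do not know whether they hold in that generality.

The corresponding problem on the unit ball, where the co-isometric case is settled in \cite{HT}, is not treated here. Our use of uniformization and of the Schwarzian derivative is specific to one variable.

\end{document}
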